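\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{$R(H,H)\leq 46$ for $K_5$ with trees attached}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{abstract}
We show that in any two-colouring of the edges of $K_{46}$, one colour contains every graph on $12$ vertices obtained by attaching trees to $K_5$. This strengthens the theorem $R(5,5)\le 46$ of Angeltveit and McKay, and $12$ is best possible. We also show that $R(H,H)=\max\{R(5,5),4h-3\}$ for every graph $H$ of order $h$ obtained by attaching trees to $K_5$.
\end{abstract}

\maketitle

\section{Introduction}
For graphs $H$ and $H'$, the Ramsey number $R(H,H')$ is the least $n$ for which each red--blue colouring of the edges of $K_n$ has a red copy of $H$ or a blue copy of $H'$. We write $R(s,t)$ for $R(K_s,K_t)$. Known values and bounds are collected in \cite{Ra}. A \textit{tree extension} of $K_s$ is a graph obtained from $K_s$ by repeatedly adding a leaf.

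\begin{theorem}\label{t:main}
In every red--blue colouring of the edges of $K_{46}$, one of the two colours contains every tree extension of $K_5$ with at most $12$ vertices.
\end{theorem}

The statement for $K_5$ alone is the theorem of Angeltveit and McKay \cite{AM46}, which followed the bounds $R(5,5)\le 49$ in \cite{MR97} and $R(5,5)\le48$ in \cite{AM48}. Exoo \cite{Ex} showed that $R(5,5)\ge43$. We do not lower the upper bound on $R(5,5)$ itself. Instead we show that the same $46$ vertices force larger graphs, by combining \cite{AM46} with the exact result below. Let $\cT(h)$ denote the set of tree extensions of $K_5$ with $h$ vertices.

\begin{theorem}\label{t:exact}
Let $H,H'\in\cT(h)$, where either $H=H'$ or $h=12$. Then
\[
 R(H,H')=\max\{R(5,5),\,4h-3\}.
\]
\end{theorem}

If Theorem \ref{t:main} failed, red would miss some $H\in\cT(12)$ and blue would miss some $H'\in\cT(12)$. This is impossible, since Theorem \ref{t:exact} and \cite{AM46} give $R(H,H')\le46$.

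For $H\in\cT(h)$ we also obtain $R(H,H)=R(5,5)$ if $h\le11$, $R(H,H)\in\{45,46\}$ if $h=12$, and $R(H,H)=4h-3$ if $h\ge13$. Thus a tree extension of $K_5$ satisfies $R(H,H)\le46$ if and only if it has at most $12$ vertices. Moreover, the number $46$ in Theorem \ref{t:main} is within one of the truth.

The study of Ramsey numbers of cliques with pendant attachments goes back to Burr and Erd\H{o}s \cite{BE}. The closest earlier result we know is that of Burr, Erd\H{o}s, Faudree and Schelp \cite{BEFS}, who showed that certain small attachments to a clique leave its Ramsey number unchanged. The analogous problem for triangles is part of a conjecture of Grossman \cite{Gr} on unicyclic graphs.

The proof of Theorem \ref{t:exact} involves no new computer calculation. It uses $R(5,5)\ge43$, the values
\[
 R(3,3)=6,\quad R(3,4)=9,\quad R(3,5)=14,\quad R(4,4)=18,\quad R(4,5)=25
\]
from \cite{GG,MR95}, and the Erd\H{o}s--S\'os theorem. The latter was recently proved by GPT-6 Astra; see \cite{RS,Wo} and the Appendix.

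\begin{theorem}[Erd\H{o}s--S\'os theorem]\label{t:ES}
For $t\ge2$, a graph of average degree greater than $t-2$ contains every tree with $t$ vertices.
\end{theorem}

Deleting the ten edges of the $K_5$ from $H\in\cT(h)$ leaves five trees, which we call \textit{branches}. Each has a \textit{root} in the $K_5$. List the branches in non-decreasing order of size, let $H_s$ be the subgraph of $H$ induced by the first $s$ of them, and let $h_s$ be its order. Then $H_s$ is a tree extension of $K_s$, $H_2$ is a tree, and $H_5=H$. We define $H'_s$ and $h'_s$ from $H'$ in the same way. Copies of graphs need not be induced.

\section{Outline of the method}\label{s:outline}
The lower bound in Theorem \ref{t:exact} is standard. Clearly $R(H,H')\ge R(5,5)$. Following Chv\'atal and Harary \cite{CH}, take four disjoint red cliques of order $h-1$ and colour all other edges blue. This colouring has no red $H$ and no blue $K_5$, so $R(H,H')\ge4h-3$.

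For the upper bound, consider a colouring on $\max\{R(5,5),4h-3\}$ vertices with no red $H$ and no blue $H'$. It has a monochromatic $K_5$, and the obstacle to growing trees from it is a vertex of small degree in that colour. The difficulty is that both colours may have such vertices. Passing to the large neighbourhood of one of them can cost $h-1$ vertices, and the construction above shows that we cannot afford more than four such steps.

We make the steps cheaper by embedding the branches in two different ways. First we find a blue $K_5$ in which two vertices have so many blue neighbours that the two largest branches of $H'$ can be placed inside their neighbourhoods. Only the three smallest branches then have to be grown greedily. As this must fail, some vertex has at most $h'_3\le 3h/5$ blue neighbours, and its red neighbourhood has no red $H_4$. Repeating the argument twice gives a set with no red $H_2$, which is still large enough to force this tree.

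Section \ref{s:tools} contains the embedding lemmas. The inequalities needed to apply them are checked in Section \ref{s:linear}, and the proof is completed in Section \ref{s:descent}.

\section{Cliques and forests}\label{s:tools}
Each statement about colourings in this section will also be used with the colours interchanged.

\begin{lemma}\label{l:greedy}
Let $J$ be obtained from $J_0$ by repeatedly adding a leaf, and fix a copy of $J_0$ in a graph $G$. Suppose some subgraph $W$ of $G$ has minimum degree at least $|J|-1$ and contains every vertex of the copy that is to receive a new neighbour. Then the copy extends to a copy of $J$.
\end{lemma}

\begin{proof}
Place the new vertices in $W$ one at a time. At each step at most $|J|-2$ neighbours of the parent are in use.
\end{proof}

The following special case will be used often.

\begin{lemma}\label{l:low}
Let $J$ be a tree extension of $K_s$. If a set $Z$ contains a red $K_s$ but no red $J$, then some vertex of $Z$ has at most $|J|-2$ red neighbours in $Z$, and hence at least $|Z|-|J|+1$ blue neighbours in $Z$. \qed
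\end{lemma}

The next lemma adapts Chv\'atal's argument for trees \cite{Ch}.

\begin{lemma}\label{l:clique}
Let $3\le s\le5$ and $2\le t\le5$, and let $J$ be a tree extension of $K_s$. Then
\[
 R(J,K_t)\le\max\{R(s,t),\,(t-1)(|J|-1)+1\}.
\]
\end{lemma}

\begin{proof}
The ratio $(R(s,t)-1)/(t-1)$ increases with $t$ in this range, as its values are
\[
\begin{array}{c|cccc}
 & t=2&t=3&t=4&t=5\\ \hline
 s=3&2&5/2&8/3&13/4\\
 s=4&3&4&17/3&6\\
 s=5&4&13/2&8&\ge 21/2
\end{array}
\]
We use induction on $t$, the case $t=2$ being clear. Let $n$ be the stated maximum, and suppose a colouring of $K_n$ has no red $J$ and no blue $K_t$. It has a red $K_s$, so by Lemma \ref{l:low} some vertex has $m\ge n-|J|+1$ blue neighbours. Since $|J|-1\le(n-1)/(t-1)$,
\[
 m-1\ge\frac{t-2}{t-1}(n-1)\ge\max\{R(s,t-1)-1,\,(t-2)(|J|-1)\}.
\]
By induction these neighbours contain a blue $K_{t-1}$, a contradiction.
\end{proof}

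For $H\in\cT(h)$ and an integer $x\ge0$, define
\begin{align*}
 \rho_3(x)&=h_3+2x-4,\\
 \rho_4(x)&=\max\{h_3+3x-5,\ h_4+2x-4\},\\
 \rho_5(x)&=\max\{h_3+4x-6,\ h_4+3x-5,\ h_5+2x-4\}.
\end{align*}
Let $\rho'_s$ be the corresponding functions for $H'$.

\begin{lemma}\label{l:forest}
Let $3\le s\le5$. A set $Z$ with at least $\rho_s(x)$ vertices and no red $H_s$ contains a blue copy of every forest with $x$ vertices.
\end{lemma}

\begin{proof}
There is nothing to prove for $x=0$, and $\rho_s(1)\ge1$. So let $x\ge2$. Every forest is a spanning subgraph of a tree, so suppose that some tree of order $x$ has no blue copy in $Z$. By Theorem \ref{t:ES}, every non-empty subset of $Z$ has average blue degree at most $x-2$. It follows that
\begin{equation}\label{e:forest}
 \text{any $x+y-2$ vertices of $Z$ contain every forest of order $y$ in red.}
\end{equation}
Indeed, this is trivial for $y\le1$. For $y\ge2$ the average red degree on these vertices is at least $y-1$, and Theorem \ref{t:ES} applies again.

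Put $\rho_2(x)=h_2+x-2$. We show by induction on $i\in\{2,\dots,s\}$ that every $Y\subseteq Z$ with $|Y|\ge\rho_i(x)$ contains a red $H_i$. For $i=2$ this is \eqref{e:forest}. For $i\ge3$, choose $v\in Y$ with at most $x-2$ blue neighbours in $Y$. The number of its red neighbours in $Y$ is at least
\[
 \rho_i(x)-(x-1)\ge\max\{\rho_{i-1}(x),\,h_i+x-3\}.
\]
By induction they contain a red $H_{i-1}$. At least $x+y-2$ of them are not in this copy, where $y=h_i-h_{i-1}-1$. By \eqref{e:forest}, these contain a red copy of the $i$th branch with its root deleted. Taking $v$ as the root gives a red $H_i$. The case $i=s$ is a contradiction.
\end{proof}

\begin{lemma}\label{l:step}
Let $3\le s,t\le5$, and suppose $Z$ contains no red $H_s$ and no blue $H'_t$. If $v\in Z$ has at least $h'_{t-1}+\rho_s(h'_t-h'_{t-1}-1)$ blue neighbours in $Z$, then these neighbours contain no blue $H'_{t-1}$.
\end{lemma}

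\begin{proof}
Otherwise, apply Lemma \ref{l:forest} to the blue neighbours outside a copy of $H'_{t-1}$. They contain a blue copy of the $t$th branch of $H'$ with its root deleted. Taking $v$ as the root gives a blue $H'_t$.
\end{proof}

\section{Some linear inequalities}\label{s:linear}
Given $H,H'\in\cT(h)$, define
\begin{gather*}
 n_s=4h-3-(5-s)(h'_3+1)\qquad(2\le s\le5),\\
 p_5=n_5-h_4,\qquad p_4=n_4-h_4+1,\qquad p_3=n_3-h_3+1,\\
 q_s=p_s-h_s+1\qquad(3\le s\le 5).
\end{gather*}
These will be lower bounds for the sizes of the sets in Section \ref{s:descent}. Since $h'_3\le h-2$, we always have
\begin{equation}\label{e:ns}
 n_s\ge(s-1)(h-1)+1.
\end{equation}

\begin{lemma}\label{l:linear}
Suppose that $h=12$, or that $h\ge11$ and $H=H'$. Then for $s=3,4,5$ we have
\begin{align}
 p_s&\ge\max\{R(s,4),\,(s-1)(h'_4-1)+1\},\tag{A}\\
 q_s&\ge\max\{R(s,3),\,2h_s-1\},\tag{B}\\
 p_s&\ge h'_4+\rho_s(h-h'_4-1),\tag{C}\\
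 q_s&\ge h'_3+\rho_s(h'_4-h'_3-1),\tag{D}\\
 n_{s-1}&\ge h_{s-1}+\rho'_5(h_s-h_{s-1}-1).\tag{E}
\end{align}
Moreover,
\begin{equation}
 n_2\ge\rho'_5(h_2).\tag{F}
\end{equation}
\end{lemma}

\begin{proof}
First let $h=12$. Then $h_4\le9$, $h_3\le6$ and $h_2\le4$. The largest branch has at most $8$ vertices and every other branch has at most $4$. Consequently
\[
 \rho_3(x)\le2x+2,\quad \rho_4(x)\le\max\{3x+1,2x+5\},\quad \rho_5(x)\le\max\{4x,2x+8\}.
\]
The same bounds hold for $H'$. The right side of (C) has the form $11-x+\rho_s(x)$ with $x\le7$, and that of (E) for $s=5$ has the form $11-x+\rho'_5(x)$ with $x\le7$. In (D), and in (E) for $s\le4$, the first term is at most $6$ and the argument of $\rho_s$ or $\rho'_5$ is at most $3$. This gives the following lower bounds for the left sides and upper bounds for the right sides.
\[
\begin{array}{c|ccc|ccccc}
 s&p_s&q_s&n_{s-1}&\text{(A)}&\text{(B)}&\text{(C)}&\text{(D)}&\text{(E)}\\ \hline
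 5&36&25&38&33&23&32&20&32\\
 4&30&22&31&25&17&26&20&20\\
 3&26&21&24&17&11&20&20&20
\end{array}
\]
So (A)--(E) hold. Also $\rho'_5(h_2)\le16<24\le n_2$, which is (F).

Now let $H=H'$ and $h\ge11$. Let $a\ge b$ be the orders of the two largest branches, and put $g=h_3$. Then $h=a+b+g$, and
\[
 a\ge3,\qquad a\ge b\ge1,\qquad g\le3b,\qquad h_2\le2b,\qquad h_3-h_2\le b.
\]
The definitions give
\[
\begin{array}{c|ccc}
 s&p_s&q_s&n_{s-1}\\ \hline
 5&4a+3b+3g-3&3a+2b+2g-2&4a+4b+3g-4\\
 4&4a+3b+2g-3&4a+2b+g-2&4a+4b+2g-5\\
 3&4a+4b+g-4&4a+4b-3&4a+4b+g-6
\end{array}
\]
In particular $p_s\ge(s-2)h\ge R(s,4)$. Also $q_5\ge2h$, $q_4\ge h$ and $q_3\ge13$, so $q_s\ge R(s,3)$. Next, $\rho_s(a-1)\le g+(s-1)a-6$, while
\[
 \rho_3(b-1)=g+2b-6,\quad \rho_4(b-1)=g+3b-6,\quad \rho_5(b-1)=g+a+3b-6.
\]
Omitting the Ramsey numbers from (A) and (B), the left side of each inequality exceeds the right side by at least the amount below.
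\[
\begin{array}{c|ccc}
 &s=5&s=4&s=3\\ \hline
 \text{(A)}&4a-b-g&4a-g-1&4a+2b-g-3\\
 \text{(B)}&a-1&4a-g-1&4a+4b-2g-2\\
 \text{(C)}&2b+g+3&a+2b+3&2a+3b-g+2\\
 \text{(D)}&2a-b+4&4a-b-g+4&4a+2b-2g+3\\
 \text{(E)}&3b+g+2&3a+b+1&3a-b
\end{array}
\]
Every entry is non-negative because $g\le3b$ and $a\ge b\ge1$. Finally,
\[
 n_2-\rho_5(h_2)\ge n_2-\rho_5(2b)=\min\{4a-4b,\ 4a-3b-1,\ 3a-b-2\}\ge0.\qedhere
\]
\end{proof}

\section{Passing to neighbourhoods}\label{s:descent}
We now prove the upper bound in Theorem \ref{t:exact}. A tree extension of $K_5$ with fewer than $11$ vertices is contained in a member of $\cT(11)$, and $4\cdot11-3<R(5,5)$. So we may assume $h\ge11$, and Lemma \ref{l:linear} is available.

Let $N=\max\{R(5,5),4h-3\}$. Throughout this section we fix a hypothetical colouring of $K_N$ with no red $H$ and no blue $H'$. The hypotheses are symmetric in $H$ and $H'$, so we may assume that at least half of the edges are red.

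\begin{lemma}\label{l:first}
Some vertex has at least $N-h_4$ blue neighbours.
\end{lemma}

\begin{proof}
Since there is no red $H$, Lemma \ref{l:clique} gives a blue $K_5$. By Lemma \ref{l:low}, some vertex $w$ has at most $h-2$ blue neighbours. Its red neighbourhood has at least $3h-2\ge R(4,5)$ vertices and no blue $H'$, so it contains a red $K_4$ by Lemma \ref{l:clique}. Hence $w$ lies in a red $K_5$.

The red graph has at least $N(N-1)/4\ge(h-1)N$ edges. Repeatedly delete from it a vertex of degree at most $h-2$. The number of edges remains at least $h-1$ times the number of vertices, so the process stops at a non-empty red graph $W$. This graph has minimum degree at least $h-1$ and average degree at least $2h-2$, so $|W|\ge2h-1$. If $w\notin W$ then $w$ has at least $h+1$ red neighbours in $W$, and we add it. In either case $w$ lies in a red subgraph $W$ of minimum degree at least $h-1$.

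Suppose every vertex of $K_N$ has at least $h_4$ red neighbours. By Lemma \ref{l:greedy} we can grow the four smallest branches of $H$ from the vertices of the red $K_5$ other than $w$, since the resulting graph has $h_4+1$ vertices. By the same lemma we can then grow the largest branch from $w$ inside $W$. This gives a red $H$. So some vertex has at most $h_4-1$ red neighbours.
\end{proof}

\begin{prop}\label{p:descent}
For each $s=5,4,3,2$ there is a set $Z_s$ of at least $n_s$ vertices that contains no red $H_s$.
\end{prop}

\begin{proof}
Let $Z_5$ be the whole vertex set. Given $Z=Z_s$ with $s\ge3$, we construct $Z_{s-1}$.

First we find $u\in Z$ with at least $p_s$ blue neighbours in $Z$. For $s=5$ this is Lemma \ref{l:first}. For $s\le4$, \eqref{e:ns} and $h\ge11$ give
\[
 |Z|\ge(s-1)(h-1)+1\ge R(s,5).
\]
As there is no blue $H'$, Lemma \ref{l:clique} gives a red $K_s$ in $Z$, and then Lemma \ref{l:low} gives $u$. Let $X$ be the blue neighbourhood of $u$ in $Z$.

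By (C) and Lemma \ref{l:step}, $X$ contains no blue $H'_4$. By (A) and Lemma \ref{l:clique} it therefore contains a red $K_s$. Lemma \ref{l:low} now gives $v\in X$ whose blue neighbourhood $Y$ in $X$ has at least $q_s$ vertices. Since $Y$ contains no red $H_s$, it contains a blue triangle by (B) and Lemma \ref{l:clique}. This triangle forms a blue $K_5$ with $u$ and $v$.

We claim that some $w\in Z$ has at most $h'_3$ blue neighbours in $Z$. Suppose not. By Lemma \ref{l:greedy} we can grow the three smallest branches of $H'$ from the triangle inside $Z$, avoiding $u$ and $v$, since the resulting graph, with $u$ and $v$ included, has $h'_3+2$ vertices. This uses at most $h'_3$ vertices of $Y$. By (D) and Lemma \ref{l:forest}, the unused part of $Y$ contains a blue copy of the fourth branch with its root deleted, and we take $v$ as its root. At this point at most $h'_4$ vertices of $X$ have been used. By (C) and Lemma \ref{l:forest}, the unused part of $X$ contains a blue copy of the fifth branch with its root deleted, and we take $u$ as its root. This is a blue $H'$, so the claim holds.

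Let $Z_{s-1}$ be the red neighbourhood of $w$ in $Z$. It has at least $n_s-h'_3-1=n_{s-1}$ vertices. By (E) and Lemma \ref{l:step} with the colours interchanged, it contains no red $H_{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
The set $Z_2$ contains no blue $H'$, and by (F) it has at least $\rho'_5(h_2)$ vertices. By Lemma \ref{l:forest} it contains a red copy of the tree $H_2$, contrary to Proposition \ref{p:descent}. Hence $R(H,H')\le N$. The matching lower bound was given in Section \ref{s:outline}.
\end{proof}

\section{Conclusions}
Theorem \ref{t:exact} determines $R(H,H)$ for every tree extension $H$ of $K_5$ with at least $13$ vertices, and reduces the remaining cases to $R(5,5)$. Its proof does not use the bound $R(5,5)\le46$. Any future improvement of that bound will therefore hold for all tree extensions with at most $11$ vertices, and will show that the optimal number of vertices in Theorem \ref{t:main} is $45$. Whether $R(5,5)\le45$ remains open.

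\appendix
\section{The Erd\H{o}s--S\'os theorem}
For the reader's convenience we condense Wood's account \cite{Wo} of the proof of Theorem \ref{t:ES}. Nothing in this appendix is new.

Let $G$ have $n$ vertices and average degree $d$. Let $M$ be the set of pairs $(\pi,i)$ where $\pi=(v_1,\dots,v_n)$ is an ordering of $V(G)$ and $v_1v_i$ is an edge, so $|M|=d\,n!$. For a rooted tree $T$ with $t\ge2$ vertices, let $C(T)$ consist of the pairs in $M$ for which $\{v_1,\dots,v_i\}$ contains a copy of $T$ rooted at $v_1$. Call a pair in $C(T)$ \textit{first} if $i$ is least for its ordering. There are at most $n!$ first pairs. It suffices to prove
\[
 |M|-|C(T)|\le(t-2)\,n!.
\]
This is clear for $t=2$, and we use induction on $t$.

Suppose the root is a leaf. Delete it to obtain $T_1$, rooted at its neighbour. Swapping $v_1$ and $v_i$ maps the non-first pairs of $C(T_1)$ injectively into $C(T)$. So $|C(T)|\ge|C(T_1)|-n!$, as required.

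Otherwise, write $T$ as the union of two smaller trees $T_1$ and $T_2$ meeting only in the root. Let $(\pi,i)$ be a non-first pair of $C(T_1)$ that is not in $C(T)$, and let $(\pi,j)$ be the first pair for $\pi$. Interchange the blocks $v_2,\dots,v_j$ and $v_{j+1},\dots,v_i$, and replace $i$ by $i-j+1$. The new pair lies in $M\setminus C(T_2)$. This map is injective: $v_2,\dots,v_j$ is the shortest block starting just after the new index that ends in a neighbour of $v_1$ and, together with $v_1$, contains $T_1$ rooted at $v_1$. Hence
\[
 |C(T_1)|-|C(T)|-n!\le|M|-|C(T_2)|.
\]
By induction, $|M|-|C(T)|\le(|T_1|+|T_2|-3)\,n!=(t-2)\,n!$.

\end{document}
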